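# Topological frequency survives filters that block frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological frequency of a signal, a count of cycles in delay space, is known to be invariant under linear filters that block no frequency. It is shown that, for a finite-dimensional oscillator and almost every observable, the invariance extends to all nonzero summable filters, however narrow the pass band and wherever it lies. The only obstruction is a divisibility condition on finitely many periodic orbits, which is determined exactly. Neither finite dimensionality nor genericity can be dropped.

## 1. Introduction

A signal recorded from an oscillator has usually been filtered several times before it is analysed. Offsets are removed by differencing, mains interference by a notch filter, and everything outside some range of interest by a band pass. Each of these operations erases part of the spectrum. One would like to know whether the cycles of the oscillator can still be counted afterwards.

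Rossberg [1] defined the *topological frequency* as the rate at which the delay-space trajectory of a signal crosses a suitable section. He proved that it is invariant under causal filters whose transfer function is analytic and free of zeros near the unit circle. The proof undoes the filter, as does the related argument for optimally filtered phases in [2]. Filters that block a frequency are therefore excluded.

Two lines of work in embedding theory come close to the question. The first treats smooth observables and special filters. Finite-impulse-response filters typically preserve delay embeddings [3, 4]. Recursive filters can change the dimension of the reconstructed attractor [5], but suitable banks of them, known as linear reservoirs, yield embeddings for generic observables [6, 7]. These impulse responses decay exponentially and cannot block a band. The second line treats band-limited signals. Infinite minimal systems of small mean dimension, and more generally such systems with the marker property, can be embedded into a prescribed band [8, 9]. That theory also covers infinite-dimensional systems, but the encoding is only continuous and periodic orbits are excluded.

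How much of the spectrum is needed to count cycles? The answer given here is that, typically, any band will do. Section 2 shows that for *arbitrary* bounded signals the absence of zeros is exactly the right condition. Section 3 contains the main result, Theorem 3, which concerns finite-dimensional oscillators and almost every observable. It has three consequences.

(i) If the sampled oscillator has no periodic orbits other than fixed points, every topological frequency survives every nonzero filter. This includes filters that block the frequency itself.

(ii) If there are periodic orbits, survival is decided by an explicit test on finitely many of them.

(iii) The cycle count is preserved up to a bounded error, and the exceptional observables form one null set for all filters.

The proof rests on a Takens-type theorem for arbitrary filters, Theorem 2. Analogue filters are treated in section 3.5. Section 4 shows that weak noise is tolerated, but that noise of fixed amplitude can destroy the result.

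## 2. Topological frequency

### 2.1. Definitions

A *time series* is a bounded real sequence $x=\{x_t\}_{t\in\mathbb Z}$. One-sided series are padded with zeros. Let $B_C$ be the compact space of series bounded by $C$, with the product topology, and let $(\sigma x)_t=x_{t+1}$. A set $H$ is *invariant* if $\sigma H=H$. A *filter* is a real summable sequence $a$, not necessarily causal, with
$$(Ax)_t=(a*x)_t=\sum_k a_kx_{t-k},\qquad \hat a(\omega)=\sum_k a_ke^{-ik\omega}.$$
The map $A$ is continuous on each $B_C$.

For integer $j$ and $0\le s\le1$ put
$$x^{j+s}=(1-s)\,\sigma^jx+s\,\sigma^{j+1}x .$$
Then $(Ax)^t=Ax^t$ for all real $t$. The *trajectory* in $N$-dimensional delay space is $t\mapsto\Pi_Nx^t$, where $\Pi_Nx=(x_0,\dots,x_{1-N})$. The *hull* $H(x)$ is the set of limit points of $x^t$ as $t\to\infty$. It is compact and invariant, and $H(Ax)=AH(x)$.

Following [1], a *counter* is an oriented hypersurface $M\subset\mathbb R^N$ with boundary $\partial M$. It is understood to be smooth and closed as a subset. Call $M$ *admissible* for a compact set $H$ if $\Pi_NH$ does not meet $\partial M$.

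If $M$ is admissible for $H(x)$, the trajectory eventually keeps a positive distance from $\partial M$. Let $n_{M,x}(t)$ be its oriented number of transitions through $M$ from then on, with tangencies resolved by a small perturbation. The *topological frequency* is
$$\omega_{M,x}=\lim_{t\to\infty}2\pi|n_{M,x}(t)|/t,$$
if the limit exists. (In [1] the distance is required from $t=0$. Almost every small translation of $M$ achieves this, because $\partial M$ has codimension two.) A ray from the origin in $\mathbb R^2$ serves as a *zero-crossing counter*. It assigns the frequency $\omega$ to $\cos\omega t$ for $0<\omega<\pi$.

Counting can be expressed through phases, as in Schwartzman's theory of asymptotic cycles [10]. Choose a tubular neighbourhood of $M\setminus\partial M$ in $\mathbb R^N\setminus\partial M$. Let $\theta_M$ run once around the unit circle $S^1$ along each normal fibre, and equal $1$ elsewhere. Then $\theta_M:\mathbb R^N\setminus\partial M\to S^1$ is continuous. Along any path, its number of windings and the oriented number of transitions differ by at most 2. Along closed paths they agree.

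Let $H$ be compact and invariant, and let $M$ be admissible for $H$. Say that $M$ *survives* $A$ on $H$ if there is a counter $M'$, admissible for $AH$, with the following property. Whenever $H\subset B_C$, there is a neighbourhood $U$ of $H$ in $B_C$ such that both counts are defined and
$$n_{M',Ax}(t)-n_{M,x}(t)\ \text{ is bounded} \tag{1}$$
for every $x\in B_C$ with $H(x)\subset U$. In particular, $\omega_{M',Ax}=\omega_{M,x}$ as soon as either exists.

### 2.2. Invariance for arbitrary bounded time series

New counters can be constructed without inverting the filter.

**Lemma 1.** *Let $H$ be compact and invariant, and let $M$ be admissible for $H$. Let $P\subset H$ be closed, possibly empty, and assume that distinct $x,x'\in H$ with $Ax=Ax'$ always lie in $P$. If there are continuous functions $\psi_0:AP\to S^1$ and $\rho:P\to\mathbb R$ with*
$$\theta_M(\Pi_Nx)=\psi_0(Ax)\,e^{i\rho(x)}\qquad(x\in P), \tag{2}$$
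*then $M$ survives $A$ on $H$.*

**Proof.** By Tietze's theorem, extend $\rho$ continuously to $H$ and then to $B_C$. On $H$, the function $e^{-i\rho}\,\theta_M\circ\Pi_N$ is constant on the fibres of $A$. By compactness it equals $\psi\circ A$ for a continuous $\psi:AH\to S^1$.

By the Stone–Weierstrass theorem there is a complex polynomial $G$ in finitely many coordinates $y_L,\dots,y_{-L}$ with $|G-\psi|<1/2$ on $AH$. By Sard's theorem, after subtracting a small constant, $0$ is a regular value of both $G$ and $\operatorname{Im}G$. Hence
$$M'=\{v\in\mathbb R^{2L+1}:\ G(v)\in[0,\infty)\}$$
is a counter with boundary $\{G=0\}$. It is admissible for the invariant set $AH$. With the natural orientation, its transitions count the windings of $G$.

Let $U\subset B_C$ be the open set on which
$$Q(x)=\theta_M(\Pi_Nx)/G(Ax)$$
is defined and $\operatorname{Re}(Qe^{-i\rho})>0$. It contains $H$, and $Q$ has a bounded continuous argument on it. If $H(x)\subset U$, then $x^t\in U$ for large $t$. So the windings of $\theta_M(\Pi_Nx^t)$ and $G(Ax^t)$ differ by a bounded amount. The latter function is bounded away from zero for large $t$ and has a bounded derivative. The time shift by $L$ that turns its arguments into a delay vector therefore adds only a bounded error. This proves (1). $\square$

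Recall Wiener's lemma [11]: the reciprocal of an absolutely convergent Fourier series without zeros is again such a series.

**Theorem 1.** *A filter $a$ has the property that every topological frequency of every time series $x$ is also a topological frequency of $Ax$ if and only if $\hat a$ has no zero.*

**Proof.** If $\hat a$ has no zero, $A$ is injective by Wiener's lemma. Lemma 1 applies with $H=H(x)$ and $P=\emptyset$.

Now let $\hat a(\omega)=0$. If $0<\omega<\pi$, the series $\cos\omega t$ has frequency $\omega$ and is mapped to zero. If $\omega\in\{0,\pi\}$, take
$$x_t=\cos(\pi t/2)+\beta_t\cos\omega t\qquad(t\ge0),$$
where $\beta_t$ is alternately $0$ and $10$ on consecutive blocks of lengths $1,2,3,\dots$

In three dimensions the trajectory consists of finitely many different segments. One of them leads from $(1,0,-1)$ to $(0,1,0)$. No other segment of the form $(u_1,u_2,u_3)\to(u_0,u_1,u_2)$ lies on the same line, as substitution shows. A small disc across this segment is thus a counter that meets no other segment. It is crossed once every four steps in the blocks with $\beta_t=0$ and not in the others. Its frequency is $\pi/4$.

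Far from the ends of the blocks, $Ax$ is uniformly close to the single 4-periodic series $A\cos(\pi t/2)$. For any counter admissible for $H(Ax)$, a block of length $\ell$ therefore contributes $w\ell/4+O(1)$ transitions, with a fixed integer $w$. There are $O(\sqrt t)$ blocks before time $t$. So every topological frequency of $Ax$ is a multiple of $\pi/2$. $\square$

## 3. Filters that block frequencies

### 3.1. Definitions

By Theorem 1, further progress needs an assumption on the origin of the signal. Let $X\subset\mathbb R^m$ be compact. A *source* is a compact invariant set $\Xi\subset X^{\mathbb Z}$ of state sequences with three properties.

**(S1)** There is a $D$ such that, for each $n\ge1$, $\Xi$ can be covered by at most $e^{Dn}$ sets within each of which $|\xi_t-\xi'_t|\le e^{-n}$ for $|t|\le n$.

**(S2)** A non-periodic $\xi\in\Xi$ takes each value at only finitely many negative times.

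**(S3)** There are finitely many periodic sequences of each period, and distinct periodic sequences differ at $t=0$.

Condition (S1) expresses finite dimensionality. The basic example is the set of all full orbits $\xi_{t+1}=T\xi_t$ of a Lipschitz map $T:X\to X$ with finitely many periodic points of each period. The map need not be invertible. If $\mu\ge1$ is a Lipschitz constant, (S1) follows by fixing $\xi_{-n}$ to accuracy $e^{-n}\mu^{-2n}$. An orbit that repeats a value is periodic from then on, which gives (S2). Property (S3) is clear.

An *observable* $h:X\to\mathbb R$ produces the signals $h(\xi)=\{h(\xi_t)\}$. A statement holds for *almost every observable* if, for each Lipschitz $h_0$ and each $\varepsilon>0$, it holds with probability one for
$$h(v)=h_0(v)+\varepsilon\sum_{\kappa\in\mathbb N_0^m}\alpha_\kappa\frac{v^\kappa}{\kappa!}, \tag{3}$$
where the $\alpha_\kappa$ are independent and uniform on $[-1,1]$. This is a version of prevalence [3, 12]. The perturbation is analytic and arbitrarily small, so $h$ is as smooth as $h_0$. The supremum and the Lipschitz constant of $h$ are bounded independently of $\alpha$.

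For $z=(\xi,s)\in\Xi\times[0,1]$ and any bounded function $\varphi$ on $X$, write $\varphi(z)=\varphi(\xi)^s$. The interpolated signals form the compact invariant set
$$H_h=\{h(z):z\in\Xi\times[0,1]\},$$
which contains the hull of each $h(\xi)$. A periodic orbit $O\subset\Xi$ contributes the closed polygon $\Gamma_O=\{h(z):z\in O\times[0,1]\}$. Periods of orbits are always minimal periods.

A bounded sequence $d$ has the *gap* $I$, an open arc of frequencies, if $c*d=0$ for every summable complex sequence $c$ with $\operatorname{supp}\hat c\subset I$.

### 3.2. The absence of spectral gaps

Fix $\omega_0$ and $0<\delta\le1$, and put $I=(\omega_0-3\delta,\omega_0+3\delta)$. Choose a complex sequence $b$ such that $\hat b$ is smooth and is nonzero exactly on $J=(\omega_0-\delta,\omega_0+\delta)$. Define
$$b^{(n)}_k=b_ke^{-k^2/2n}\quad(|k|\le n),\qquad b^{(n)}_k=0\quad(|k|>n).$$
Then $b^{(n)}\to b$ in $\ell^1$.

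The next lemma collects classical facts. Part (b) also underlies the periodicity of finitely valued sequences with a gap [13]. The Gaussian window in (c) is borrowed from sampling theory [14].

**Lemma 2.** *Let $d$ be a bounded sequence.*

*(a) If $c*d=0$ with $c$ summable, and $\hat c$ has no zero on an open arc, then this arc is a gap of $d$.*

*(b) If $d$ has a gap and $d_t=0$ for all sufficiently negative $t$, then $d=0$.*

*(c) If $d$ has the gap $I$, then*
$$\|b^{(n)}*d\|_\infty\le3\|b\|_1\|d\|_\infty\,e^{-\delta^2n/2}. \tag{4}$$

**Proof.** (a) Let $\hat c'$ be supported in the arc. Take a smooth $\chi\ge0$ that vanishes on $\operatorname{supp}\hat c'$ and is positive outside the arc. Then
$$\hat c'=\hat c\cdot\frac{\overline{\hat c}\,\hat c'}{|\hat c|^2+\chi},$$
and the fraction has summable coefficients by Wiener's lemma. Hence $c'*d=0$.

(b) Otherwise shift $d$ so that $d_0\ne0$ and $d_t=0$ for $t<0$. Let $\chi$ be smooth, supported in the gap, and equal to 1 on a smaller open arc. By Runge's theorem there are polynomials $q_n(\zeta)$ converging to $1/\zeta$ uniformly near the points $\zeta=e^{-i\omega}$ with $\omega$ outside the smaller arc. Put $\hat c_n(\omega)=1-e^{-i\omega}q_n(e^{-i\omega})$. Then $(c_n*d)_0=d_0$. Because of the gap, $\hat c_n$ can be replaced here by $(1-\chi)\hat c_n$. This function tends to zero in $C^1$, so its coefficients tend to zero in $\ell^1$. Thus $d_0=0$, a contradiction.

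(c) The factor $e^{-k^2/2n}$ is the expectation of $e^{i\lambda k}$ for a centred Gaussian $\lambda$ of variance $1/n$. When $|\lambda|\le\delta$, the sequence $b_ke^{i\lambda k}$ has its transform supported in $I$ and annihilates $d$. The other values of $\lambda$ have probability at most $2e^{-\delta^2n/2}$. Truncation to $|k|\le n$ adds at most $e^{-n/2}\|b\|_1\|d\|_\infty$. $\square$

**Theorem 2.** *Let $\Xi$ be a source. For almost every observable $h$, the following holds for all nonzero filters $a$ simultaneously. There is a $p_0=p_0(a)$ such that distinct $x,x'\in H_h$ with $Ax=Ax'$ both lie on polygons $\Gamma_O$ of period at most $p_0$.*

The covering argument of [3] cannot be applied to $A$ directly. When the impulse response decays slowly, the filtered signal need not be a Hölder function of the state. Estimate (4) gets around this: every sequence erased by $A$ is erased to exponential accuracy by a finite filter.

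**Proof.** For $a\ne0$, the function $\hat a$ has no zero on some arc $I$ with rational $\omega_0$ and $\delta$. By Lemma 2(a), $Ax=Ax'$ implies that $x-x'$ has the gap $I$. There are countably many such arcs, so it suffices to treat one. Fix an integer $R$ with
$$R\,\delta^2/2>2D+2. \tag{5}$$
For a pair $(z,z')$ put $d=h(z)-h(z')$ and
$$W=\{\,b*(\varphi(z)-\varphi(z')):\ \varphi\text{ a real polynomial}\,\}.$$
The real dimension of $W$ is called the *rank* of the pair. It does not depend on $h$.

*Step 1. Almost surely, $d$ does not have the gap $I$ for any pair of rank at least $R$.*

Given such a pair, choose monomials $\varphi_1,\dots,\varphi_R$ and functionals $\ell_1,\dots,\ell_R$, each the real or imaginary part of one coordinate $t_i$, for which the matrix
$$\big[\ell_i\big(b*(\varphi_j(z)-\varphi_j(z'))\big)\big]_{i,j} \tag{6}$$
is invertible. Its entries are continuous in $(z,z')$. They are the uniform limits of the entries formed with $b^{(n)}$ in place of $b$. So the pair has a neighbourhood $V$ on which the determinant formed with $b^{(n)}$ is bounded away from zero, uniformly for all large $n$.

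Consider
$$F_n(z,z')=\big(\ell_i(b^{(n)}*d)\big)_{i=1}^R\in\mathbb R^R .$$
It depends only on $s$, $s'$ and the states $\xi_t,\xi'_t$ with $|t|\le n+1+\max|t_i|$. It is Lipschitz in these variables for the maximum norm, with a constant independent of $n$ and $\alpha$. By (S1), $V$ can be covered by $O(e^{(2D+2)n})$ cells on each of which $F_n$ varies by $O(e^{-n})$. The cells do not depend on $\alpha$. Select a pair from $V$ in each of them.

If $d$ has the gap $I$ for some pair in $V$, then by (4)
$$|F_n|\le C_1e^{-\delta^2n/2} \tag{7}$$
at one of the selected pairs, with $C_1$ independent of $n$ and $\alpha$. Condition on all coefficients in (3) except those of $\varphi_1,\dots,\varphi_R$. At a selected pair, $F_n$ is an affine function of these $R$ coefficients, with determinant bounded away from zero. So (7) has probability $O(e^{-R\delta^2n/2})$ there.

By (5), the sum of these probabilities over all cells tends to zero. The event in question is therefore null for $V$. Countably many neighbourhoods $V$ cover all pairs of rank at least $R$, which completes Step 1.

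*Step 2. If the rank is less than $R$ and $d\ne0$ has the gap $I$, then $\xi$ and $\xi'$ are periodic with periods at most $p_0=\pi(4R+1)/\delta$.*

For $v\in X$, let $1_v$ be the indicator function of $\{v\}$ and put $f_v=1_v(z)-1_v(z')$. At each time at most four of the sequences $f_v$ are nonzero, and $d=\sum_vh(v)f_v$. The function $1_v$ is a bounded pointwise limit of polynomials on $X$. The finite-dimensional space $W$ is closed under pointwise limits, so it contains $b*f_v$. Consequently,
$$\dim_{\mathbb C}\operatorname{span}\{b*f_v:v\in X\}<R. \tag{8}$$

Suppose that $\xi$ is not periodic. Then infinitely many $f_v$ are nonzero and vanish at all sufficiently negative times. To see this, distinguish two cases.

- If $\xi'$ is periodic, use the infinitely many values that $\xi$ takes and $\xi'$ does not, together with (S2).
- If $\xi'$ is not periodic, every $f_v$ vanishes at sufficiently negative times by (S2). If only finitely many were nonzero, $d$ would also vanish at such times, contradicting Lemma 2(b).

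Since at most four of these sequences are nonzero at any time, their span is infinite dimensional. By Lemma 2(a,b), convolution with $b$ is injective on this span. This contradicts (8). So $\xi$, and likewise $\xi'$, is periodic.

Let $\xi$ have the larger period $p$. By (S3), its $p$ values are distinct, and $\xi'$ is either a shift of $\xi$ or takes none of these values. In both cases the sequences $f_{\xi_j}$ are the translates of one $p$-periodic sequence $f$, supported on at most four residue classes. Moreover $f\ne0$: in the first case because $d\ne0$, and in the second because $f=1_{\xi_0}(z)$.

By Vandermonde's determinant, the discrete Fourier transform of $f$ cannot vanish at four consecutive frequencies $2\pi k/p$. At least $\delta p/\pi-1$ consecutive ones lie in $J$. The dimension of the span of the translates of $b*f$ is the number of its nonzero Fourier coefficients. This number is at least $\lfloor(\delta p/\pi-1)/4\rfloor$, so (8) gives $p\le p_0$. $\square$

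For a Lipschitz map, the proof also recovers the state. Distinct full orbits differ at all sufficiently negative times. If one of them is not periodic, infinitely many $f_v$ are again nonzero and one-sided, and the pair has infinite rank. By Step 1, for almost every observable, *the output of any nonzero filter distinguishes each non-periodic orbit from all other orbits*.

### 3.3. Invariance under filtering

Let $M$ be admissible for $H_h$. For a periodic orbit $O$ of period $p$, let $w(O)$ be the oriented number of transitions through $M$ per period. The harmonics passed by the filter are
$$K_p=\{k\in\mathbb Z:\ \hat a(2\pi k/p)\ne0\}.$$
Put $g_p=0$ if $2k/p$ is an integer for every $k\in K_p$. Otherwise let $g_p$ be the greatest common divisor of $p$ and the elements of $K_p$. As usual, $0$ divides only $0$.

**Theorem 3.** *Let $\Xi$ be a source. For almost every observable $h$, the following are equivalent for every nonzero filter $a$ and every counter $M$ admissible for $H_h$.*

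*(i) $M$ survives $A$ on $H_h$.*

*(ii) Some counter $M'$, admissible for $AH_h$, satisfies $\omega_{M',Ah(\xi)}=\omega_{M,h(\xi)}$ for all periodic $\xi\in\Xi$.*

*(iii) For each periodic orbit $O$, of period $p$ say, $g_p$ divides $w(O)$.*

**Proof.** Clearly (i) implies (ii). Assume (ii), and let $x_O$ be one of the signals of $O$. If $g_p>0$, then $Ax_O$ repeats after $p/g_p$ steps. Its frequency $2\pi|w(O)|/p$ is then a multiple of $2\pi g_p/p$. If $g_p=0$, then $Ax_O$ is a combination of $1$ and $(-1)^t$. Its trajectory is stationary or runs back and forth on a segment, so $w(O)=0$. This proves (iii).

For the remaining implication, let $\Lambda_\lambda(x)$ denote the time average of $x_te^{-i\lambda t}$. Almost surely,
$$\Lambda_\lambda(x_O)\ne0,\qquad |\Lambda_\lambda(x_O)|\ne|\Lambda_\lambda(x_{O'})| \tag{9}$$
for every $O$ of period $p$, every periodic orbit $O'\ne O$, and every $\lambda\in(2\pi/p)\mathbb Z$.

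Indeed, by (S3), $\Lambda_\lambda(x_O)$ and $|\Lambda_\lambda(x_O)|^2-|\Lambda_\lambda(x_{O'})|^2$ are a nonzero linear and a nonzero quadratic form in $h\in C(X)$. By density, each is nonzero on the span of finitely many monomials. Given the other coefficients in (3), each is a nonzero polynomial in the coefficients of these monomials, and so vanishes with probability zero. There are countably many conditions, and none involves $a$ or $M$.

Take $h$ satisfying (9) and Theorem 2, and assume (iii). Let $P$ be the finite union of the polygons $\Gamma_O$ of period at most $p_0$. It remains to verify (2).

By (9) with $\lambda=0$, these polygons are disjoint. By the first part of (9), the $p$ vertices of $\Gamma_O$ are linearly independent. So $\Gamma_O$ is a point, a segment or a simple closed curve. It therefore suffices to find $\psi_0$ such that $\psi_0\circ A$ winds $w(O)$ times during one period of each $O$. The quotient of the two phases in (2) then has a continuous argument on $P$.

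Let $g_p>0$ and $y=Ax_O$. By (9), $y$ has minimal period $p/g_p$. Let $E$ be the edge from $y$ to $\sigma y$. The claim is that every other edge of $AP$ meets $E$ in at most one point.

Choose $k\in K_p$ such that $\zeta=e^{i\lambda}$ is not real, where $\lambda=2\pi k/p$. Put $Y=\Lambda_\lambda(y)=\hat a(\lambda)\Lambda_\lambda(x_O)\ne0$. The linear map $\Lambda_\lambda$ sends $E$ to the chord from $Y$ to $Y\zeta$, and is thus injective on the line through $E$. The line through this chord has distance $|Y||\cos(\lambda/2)|>0$ from the origin. An edge that shares two points with $E$ must be mapped to a segment of the same line.

- An edge of another orbit is mapped to a chord from some $Y'$ to $Y'\zeta$, with $|Y'|\ne|Y|$ by (9). This chord is the origin alone or spans a line at a different distance.
- The edge from $\sigma^jy$ to $\sigma^{j+1}y$ is mapped to the chord from $Y\zeta^j$ to $Y\zeta^{j+1}$. This lies on the same line only if $\{\zeta^j,\zeta^{j+1}\}=\{1,\zeta\}$. As $\zeta^2\ne1$, this forces $\zeta^j=1$. Injectivity on the line through $E$ then shows that the edge is $E$ itself.

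The claim follows. So $E$ contains a closed segment $E_O$ that meets no other edge of $AP$. It is traversed $g_p$ times per period $p$, always in the same direction. Let $\psi_0$ wind $w(O)/g_p$ times along $E_O$, starting and ending at 1. Do this for each $O$ with $g_p>0$, and set $\psi_0=1$ on the rest of $AP$.

Then $\psi_0\circ A$ winds $w(O)$ times along these orbits. It does not wind along those with $g_p=0$, where $w(O)=0$ by (iii). Lemma 1 now gives (i). $\square$

Condition (iii) is a finite test. Suppose that $\hat a$ has no zero on a subinterval of $(0,\pi)$ of length $\ell$. For $p>4\pi/\ell$ this interval contains two consecutive harmonics, and then $g_p=1$. The condition also holds for any orbit whose own frequency $2\pi w(O)/p$ is passed by the filter and is not a multiple of $\pi$.

### 3.4. Examples

*Sampled flows.* Let a smooth flow have finitely many equilibria and countably many closed orbits in a compact invariant set. For all but countably many sampling intervals, the equilibria are the only periodic points of the sampled map. They have $w=0$. For almost every observable, every admissible counter thus survives every nonzero filter.

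*Phase diffusion.* The model signal of [1] has the form $\xi_t=2\cos\gamma_t$, where $\gamma_{t+1}=\gamma_t+\omega_0\pm\vartheta$ with independent fair signs. For $0<\omega_0<\pi$ and small $\vartheta$, it almost surely has topological frequency $\omega_0$.

Let $2\pi$, $\omega_0$ and $\vartheta$ be rationally independent, and let $\Xi$ consist of all such sequences. Fixing $2n$ signs and an approximate value of $\gamma_0$ gives (S1). No value occurs more than twice, so $\Xi$ is a source without periodic orbits. Here $m=1$, and (3) with $h_0(v)=v$ and small $\varepsilon$ describes a slightly nonlinear sensor. For almost every such sensor, $\omega_0$ remains a topological frequency after any nonzero filter, even one that passes only a narrow band far from $\omega_0$.

*A missing fundamental.* Take an orbit with $p=6$ and $w=1$. If, among the multiples of $\pi/3$ in $[0,\pi]$, the filter passes only $2\pi/3$, then $g_6=2$ and the frequency is lost. If it also passes $\pi$, then $g_6=1$ and the frequency survives.

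*Exceptional observables.* For $\xi_t=\cos(\omega t+\gamma)$ with $\omega/\pi$ irrational, a polynomial observable produces finitely many spectral lines. A nonzero filter can block them all. So "almost every" cannot be replaced by "every", and the series in (3) cannot be cut off at a finite degree.

### 3.5. Analogue filters

Filtering often takes place before sampling. Let $\Phi^t$ be the flow of a Lipschitz vector field on a compact invariant set $X\subset\mathbb R^m$. Assume that there are finitely many equilibria, and finitely many closed orbits with period below any given bound.

The signals are now $x(t)=h(\Phi^tv)$. They form the set $H_h$, and $x^t=x(t+\cdot)$. Filters are real functions $a\in L^1(\mathbb R)$. Let $B_C$ consist of the functions whose supremum and Lipschitz constant are at most $C$, with locally uniform convergence. Counters may use any lag.

**Theorem 4.** *For almost every observable $h$, every nonzero $a\in L^1(\mathbb R)$ and every counter $M$ admissible for $H_h$, the counter survives $A$ on $H_h$ if and only if*
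$$g_p=\gcd\{k\in\mathbb Z:\hat a(2\pi k/p)\ne0\}$$
*divides $w(O)$ for each closed orbit $O$ of period $p$. The gcd of the empty set is $0$.*

**Proof.** Lemma 1 carries over, because values at dyadic times separate signals and finitely many such times lie on a common grid. Lemma 2(a) follows from the local Wiener lemma [11]: if $c\in L^1(\mathbb R)$ and $\hat c$ has no zero on a compact set, then $\hat c\,\hat c'=1$ on that set for some $c'\in L^1(\mathbb R)$. Lemma 2(c) holds with integrals in place of sums. Gronwall's inequality gives (S1). So Step 1 of Theorem 2 holds for pairs of initial states $(v,v')$.

For Step 2, let $v\ne v'$ have rank less than $R$. As $W$ is closed under pointwise limits, it contains $b*(\varphi(\Phi^\cdot v)-\varphi(\Phi^\cdot v'))$ for every bounded Borel function $\varphi$. Let $\varphi$ vanish off the orbit of $v$, with $\varphi(\Phi^tv)=u(t)$. The difference in brackets is $u-u(\cdot+\tau)$ if $v'=\Phi^\tau v$, and is $u$ if $v'$ lies on another orbit.

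If the orbit of $v$ is neither closed nor an equilibrium, $u$ can be any compactly supported continuous function. The filtered difference has transform $\hat b\,\hat u\,(1-e^{i\omega\tau})$ or $\hat b\,\hat u$. This is nonzero for $u\ne0$, since $\hat u$ is analytic. The rank would then be infinite.

If the orbit is closed with period $p$, use the real and imaginary parts of $e^{2\pi ikt/p}$. The factor $1-e^{2\pi ik\tau/p}$ cannot vanish for two consecutive $k$, because $v\ne v'$. So $\lfloor(\delta p/\pi-1)/2\rfloor<R$, which bounds $p$. The same applies to $v'$. Thus $A$ can identify only signals from the union $P$ of the equilibria and finitely many closed orbits.

The argument for (9) applies unchanged, with $O'$ a closed orbit or an equilibrium. Hence $P$ consists of disjoint points and simple closed curves. If $g_p=0$, the image $A\Gamma_O$ is a point. If $g_p>0$, it is a simple closed curve traversed $g_p$ times. By (9), it is then disjoint from the images of the other orbits. Necessity follows as in Theorem 3. For sufficiency, let $\psi_0$ wind $w(O)/g_p$ times along each such curve and equal 1 elsewhere, and apply Lemma 1. $\square$

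## 4. Noisy oscillations

The neighbourhood $U$ in (1) contains every series in $B_C$ that is close enough to an element of $H_h$ on some fixed finite window. So, once $h$, $M$ and $a$ are chosen, the same counter $M'$ tolerates all sufficiently small bounded measurement noise. For a Lipschitz map it also tolerates sufficiently small dynamical noise within $X$, because limits of pseudo-orbits with vanishing errors are orbits.

The tolerated amplitude depends on $h$. If the amplitude is fixed first, Theorem 3 fails. Let $0<\omega<\pi$ with $\omega/\pi$ irrational, and let $\Xi_\eta$ consist of the sequences
$$\xi_t=\big(\cos(\omega t+\gamma),\ \sin(\omega t+\gamma),\ \nu_t\big),\qquad|\nu_t|\le\eta,$$
with $X=S^1\times[-\eta,\eta]$. This set has no periodic orbits and satisfies (S2) and (S3), but not (S1).

**Theorem 5.** *Let $\eta>0$ be small, and let $h$ be any continuous observable with $|h(v)-v_1-v_3|\le\eta$ on $X$. A zero-crossing counter is admissible for $H_h$ and assigns the frequency $\omega$ to all signals. But if $\hat a(\omega)=0$, every counter admissible for $AH_h$ assigns the frequency $0$ to all filtered signals.*

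**Proof.** Each signal is within $2\eta$ of a pure tone. For small $\eta$ this gives the first assertion.

Fix $\gamma$. By the intermediate value theorem, one can choose $\nu^*_t\in[-\eta,\eta]$ for each $t$ so that $h(\xi_t)=\cos(\omega t+\gamma)$. The filter maps this signal to zero, and the count vanishes.

Deform any other sequence $\nu$ linearly into $\nu^*$. The phase of the counter, evaluated on the filtered signal, is a uniformly continuous function on the compact set $\Xi_\eta\times[0,1]$. At each time $t$, its argument therefore changes during the deformation by an amount bounded independently of $t$. So the count for $\nu$ is bounded. $\square$

If the $\nu_t$ are independent and uniformly distributed, ergodicity shows that the hull of the signal is almost surely all of $H_h$. The filtered signal then has no nonzero topological frequency at all. This happens for an open set of observables, so (S1) cannot simply be omitted.

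## 5. Conclusion

For arbitrary bounded signals, topological frequency is preserved precisely by the filters without zeros. For a finite-dimensional oscillator seen through a typical observable, the relevant distinction is a different one. Any band of the signal retains the cycle count, unless the filter shortens or flattens a short periodic orbit in a way incompatible with its number of cycles.

The results assert the existence of a counter. They give no bound on its embedding dimension or on the noise that it tolerates. Both can be expected to be unfavourable when the pass band carries little power, and estimates for them would be needed in practical applications.

## References

[1] Rossberg A G 2003 A frequency measure robust to linear filtering, arXiv:nlin/0305038

[2] Rossberg A G, Bartholomé K and Timmer J 2004 Data-driven optimal filtering for phase and frequency of noisy oscillations: application to vortex flow metering *Phys. Rev. E* **69** 016216

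[3] Sauer T, Yorke J A and Casdagli M 1991 Embedology *J. Stat. Phys.* **65** 579

[4] Broomhead D S, Huke J P and Muldoon M R 1992 Linear filters and non-linear systems *J. R. Stat. Soc. B* **54** 373

[5] Badii R *et al* 1988 Dimension increase in filtered chaotic signals *Phys. Rev. Lett.* **60** 979

[6] Grigoryeva L, Hart A and Ortega J-P 2021 Learning strange attractors with reservoir systems, arXiv:2108.05024

[7] Echo states, synchronization, and universality for continuous-time recurrent neural networks 2026, arXiv:2612.30242

[8] Gutman Y and Tsukamoto M 2020 Embedding minimal dynamical systems into Hilbert cubes *Invent. Math.* **221** 113

[9] Gutman Y, Qiao Y and Tsukamoto M 2017 Application of signal analysis to the embedding problem of $\mathbb Z^k$-actions, arXiv:1709.00125

[10] Schwartzman S 1957 Asymptotic cycles *Ann. Math.* **66** 270

[11] Katznelson Y 2004 *An Introduction to Harmonic Analysis* 3rd edn (Cambridge University Press) chapter VIII

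[12] Hunt B R, Sauer T and Yorke J A 1992 Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces *Bull. Am. Math. Soc.* **27** 217

[13] Borichev A, Sodin M and Weiss B 2017 Spectra of stationary processes on $\mathbb Z$, arXiv:1701.03407

[14] Qian L 2003 On the regularized Whittaker–Kotel'nikov–Shannon sampling formula *Proc. Am. Math. Soc.* **131** 1169
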